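\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{cns}[Def]{Construction}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{frag*}{Question}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathbb O}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
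\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\st}{\operatorname{st}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Spectral linear matrix inequalities in four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 15A39, 90C22; Secondary: 14P10, 14M15}

\begin{document}

\begin{abstract}
We show that the Hermitian $n\times n$ matrices whose eigenvalues lie in a symmetric spectrahedral cone form a spectrahedral cone whenever $n\le4$. In this range, the representation theoretic hypothesis of a theorem of Kummer can therefore be dropped. The same holds for all symmetric spectrahedra in $\R^3$, conic or not. As an application, the absolutely separable states of two qubits form a spectrahedron.
\end{abstract}
\maketitle

\section{Introduction}
A real form $h$ is \emph{hyperbolic} with respect to a point $e$ if $h(e)>0$ and $h(te-a)$ is real rooted in $t$ for all real $a$. The points $a$ for which no root is negative form its \emph{hyperbolicity cone}. The basic examples are \emph{spectrahedral cones}, the solution sets of homogeneous linear matrix inequalities (LMI). It does not matter whether the matrices are real symmetric or complex Hermitian. The Generalized Lax Conjecture predicted that there are no other examples. Kummer and Netzer \cite{KN} report a proof for strictly hyperbolic polynomials, and a counterexample to the full conjecture has been announced in \cite{OAI}. So one has to decide for each operation on hyperbolicity cones whether it preserves spectrahedrality, and the difficulty lies in the singular cones.

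We study the passage from vectors to matrices. For a convex set $S\subset\R^n$ which is \emph{symmetric}, i.e., invariant under $\fS_n$, let $\Lambda(S)$ be the set of Hermitian $n\times n$ matrices $X$ whose vector of eigenvalues $\lambda(X)$ lies in $S$. This operation preserves hyperbolicity cones \cite{BGLS}.

\begin{frag*}
If $S$ is a symmetric spectrahedron, is $\Lambda(S)$ a spectrahedron?
\end{frag*}

Earlier work mostly treats real symmetric matrices, which form a linear section of $\Lambda(S)$. Sanyal and Saunderson \cite{SS} gave a positive answer for polyhedra. Kummer \cite{Kum} gave one for cones defined by an equivariant LMI $\R^n\to\Sym_2(V)$ in which the $\fS_n$-module $V$ is \emph{short}, i.e., involves only partitions with at most two parts. The result of \cite{KN} covers the cones of symmetric strictly hyperbolic polynomials. Bettiol, Kummer and Mendes \cite[Conj.~5.4]{BKM} conjectured a positive answer for all polar representations. We prove the following.

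\begin{thm*}
Let $n\le4$. For every symmetric spectrahedral cone $S\subset\R^n$ the cone $\Lambda(S)$ is spectrahedral.
\end{thm*}

There is no assumption on the LMI or on the singularities of $S$. Example~\ref{ex:long} exhibits a cone in $\R^4$ to which none of the three earlier results applies. The proof also handles all symmetric spectrahedra in $\R^3$, and it has a consequence in quantum information theory.

\begin{thm*}
The absolutely separable density matrices on $\C^2\otimes\C^2$ form a spectrahedron.
\end{thm*}

We make no claim for $n\ge5$, so our theorem strengthens Kummer's only for $n\le 4$. We also obtain no bound on the size of the resulting LMI.

\section{Outline}
It is convenient to separate the trace from the other variables. Let $P_n=\R^n/\R(1,\dots,1)$ and $\E=P_n\oplus\R^g$, with $\fS_n$ acting trivially on $\R^g$. For a symmetric set $S\subset\E$ let $\Lambda(S)$ be the set of pairs $(X,u)$ with $(\lambda(X),u)\in S$, where $X$ is a Hermitian matrix modulo multiples of the identity. The space $\R^n$ is the case $g=1$.

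\begin{thm}\label{thm:main}
Let $n\le4$ and $\dim\E\le4$. If $S\subset\E$ is a symmetric spectrahedral cone, then $\Lambda(S)$ is a spectrahedral cone.
\end{thm}

Let $S$ be defined by a pencil $\varphi$. A complete flag in $\C^n$ determines an orthonormal basis up to phases, and the diagonal $T(X)$ of $X$ in this basis is majorized by $\lambda(X)$. Hence, for $(X,u)\in\Lambda(S)$, the function $\langle\varphi(T(X),u)v,v\rangle$ of the vector $v$ and the flag is nonnegative. We would get an LMI for $\Lambda(S)$ if this function became a sum of Hermitian squares after multiplication by a fixed factor. The difficulty comes from edges of $S$ parallel to a difference $\delta_i-\delta_l$ of unit vectors, where $i$ and $l$ are not consecutive. We therefore use one flag for each ordering of the indices, and we average with weights that depend on $v$ and switch off the unsuitable orderings. The weights are built from the boundary rays of $S$ with three equal coordinates. There are finitely many of these because $\dim\E\le4$.

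Section~\ref{sec:preps} contains a local criterion for Hermitian sums of squares, the facts we need on flags, and the weights. In Section~\ref{sec:proof} we write down the LMI and verify the criterion. Applications follow in Section~\ref{sec:appl}.

Several ideas are borrowed. Obtaining an LMI from Hermitian biforms on a complex variety, by means of the theorem of Quillen and Catlin--D'Angelo, is the method of \cite{KN}. There the biforms have a single nondegenerate zero, while ours have degenerating zero sets of positive dimension. Tensor products of additive compound matrices are used as in \cite{SS}. Getting uniform degree bounds from a real closed field follows Scheiderer \cite{Sch}, and Proposition~\ref{prop:crit} is close in spirit to the pure states of \cite{BSS}.

\section{Some preparations}\label{sec:preps}
We write $[n]=\{1,\dots,n\}$ and $\one_I=\sum_{i\in I}\delta_i$.

\subsection{Some Hermitian sums of squares}
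Let $R$ be the ultrapower of $\R$ with respect to a nonprincipal ultrafilter on $\mathbb N$. Let $\OO\subset R[\sqrt{-1}]$ be the valuation ring of bounded elements and $\st:\OO\to\C$ the standard part. We write $a\ll b$ if $a/b$ is infinitesimal, and $a\lesssim b$ if $a\le Cb$ for some $C\in\R_{>0}$. The latter notation is also used for the L\"owner order.

Let $H$ be a finite dimensional Hermitian space and $Z\subset\PP(H)$ a reduced projective variety. A \emph{kernel} is a function $f(\xi,\bar\xi')/\langle\xi,\xi'\rangle^N$ of two points $[\xi],[\xi']\in Z$, where $f$ is a form of bidegree $(N,N)$ over $\OO$. Kernels form a ring $\cK$. A kernel, or a matrix of kernels, is \emph{Hermitian} if exchanging the two points yields its conjugate transpose. For $p\in Z$ we put $f(p)=\st f(p,p)$.

Let $(\cO_p,\fm)$ be the local ring of $Z_\OO$ at the closed point $p$; its residue field is $\C$. Forms generate ideals of $\cO_p$ by dehomogenization, and all ideals below are finitely generated. The localization $\cK_p$ of $\cK$ at $\{f:f(p)=0\}$ is a localization of $\cO_p\otimes_\OO\overline{\cO}_p$. For ideals $\fa,\fb\subset\cO_p$ let $[\fa,\fb]\subset\cK_p$ be the ideal generated by all $s\bar t$ with $s\in\fa$ and $t\in\fb$.

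A \emph{test} of $\fb$ is an $\cO_p$-linear map $\ell:\fb\to\C$. Torsion free modules over a valuation ring are flat, so $\fb\otimes_\OO\bar\fb\to\cO_p\otimes_\OO\overline\cO_p$ is injective. Hence there is a well defined $\cK_p$-linear map
$$|\ell|^2:[\fb,\fb]\to\C,\qquad s\bar t\mapsto\ell(s)\overline{\ell(t)}.$$

\begin{Def}
An element $f\in[\fb,\fb]$ is \emph{$\fb$-definite}, \emph{$\fb$-semidefinite} or \emph{$\fb$-negligible} if $|\ell|^2(f)$ is positive, nonnegative or zero, respectively, for all tests $\ell\ne0$.
\end{Def}

Given generators $s_a$ of $\fb$, the element $f$ is (semi)definite exactly when $f=\sum G_{ab}s_a\bar s_b$ in $\cK_p$ with $G(p)$ positive (semi)definite. Thus the product of a $\fb$-(semi)definite and a $\fc$-(semi)definite element is $\fb\fc$-(semi)definite. An element of $[\fb,\fb]$ becomes negligible when multiplied by a kernel vanishing at $p$, for instance by an infinitesimal.

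We use the following matrix version of a theorem of Quillen.

\begin{thm}[{\cite{CD}, see \cite[Thm.~1]{DA}}]\label{thm:cd}
Let $G(\xi,\bar\xi)$ be a matrix of complex forms of bidegree $(m,m)$ which is positive definite for all $\xi\neq0$. For large $N$ there is a matrix $C$ of holomorphic forms with $\|\xi\|^{2N}G(\xi,\bar\xi)=C(\xi)^*C(\xi)$.
\end{thm}

If $G$ is positive definite only on $Z$, the conclusion still holds on $Z$. Indeed, after adjusting degrees one can add a large multiple of $\sum|f_i|^2\cdot I$, where the $f_i$ define $Z$.

\begin{prop}\label{prop:crit}
Let $K=\sum G_{ab}\,s_a\bar s_b/\langle\xi,\xi'\rangle$ be a Hermitian kernel, where $G_{ab}\in\OO$ and the $s_a$ are linear forms over $\OO$. Assume that for each $p\in Z$ there is an ideal $\fb\subset\cO_p$ containing all $s_a$ such that $K$ is $\fb$-definite. Then for some $N$ we have $\langle\xi,\xi'\rangle^NK=\sum_rg_r(\xi)\overline{g_r(\xi')}$ on $Z\times Z$, with forms $g_r$ over $\OO$.
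\end{prop}

\begin{proof}
Call $G'$ a Gram matrix if it is a matrix of kernels with $K=\sum G'_{ab}s_a\bar s_b/\langle\xi,\xi'\rangle$. Fix $p$. A test of $\fb$ that kills all $s_a$ kills $K$, so it is zero. By Nakayama's lemma the $s_a$ generate $\fb$. Clearing denominators in a local representation, we get $hK=\sum G'_{ab}s_a\bar s_b/\langle\xi,\xi'\rangle$ in $\cK$ with $h(p)=1$ and $G'(p)\succ0$. The Hermitian part of $G'+(1-h)G$ is a Gram matrix whose value is positive definite near $p$.

Cover $Z$ by finitely many such neighborhoods. By the Stone--Weierstrass theorem, a subordinate partition of unity can be approximated by Hermitian kernels over $\C$ with sum $1$. This gives a Hermitian Gram matrix $G^0+\sum_l\epsilon_lG^l$, where $G^0,G^l$ are Hermitian and defined over $\C$, the $\epsilon_l\in R$ are infinitesimal, and $G^0\succ0$ on $Z$. It is a convex combination over $R$ of the matrices $G^0\pm\epsilon G^l$, with $\epsilon>0$ real and small. Apply Theorem~\ref{thm:cd} to each of these and polarize.
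\end{proof}

\subsection{Some geometry of flags}
From now on $n\in\{3,4\}$. Let $\cG$ be the reduced projective variety of all families $F=(F_I)_{I\subset[n]}$ of subspaces of $\C^n$ with $\dim F_I=|I|$ and $F_I\subset F_{I'}$ for $I\subset I'$. Let $f_I$ be a Pl\"ucker vector of $F_I$. Each \emph{ordering} $\pi\in\fS_n$ gives a complete flag $(F_{\pi[k]})_k$, where $\pi[k]=\{\pi(1),\dots,\pi(k)\}$.

Let $\cL_k(X)$ be the additive compound matrix, i.e., the derivation of $\wedge^k\C^n$ induced by $X$. We define kernels $\kappa_I(X)$ and a vector of kernels $T^\pi(X)$ by
$$\kappa_I(X)=\frac{\langle\cL_{|I|}(X)f_I,f_I'\rangle}{\langle f_I,f_I'\rangle},\qquad T^\pi(X)_{\pi(k)}=\kappa_{\pi[k]}(X)-\kappa_{\pi[k-1]}(X).$$
If $u_{\pi(1)},\dots,u_{\pi(n)}$ is an orthonormal basis adapted to the flag, then the value of $T^\pi(X)_i$ at $F$ is $\langle Xu_i,u_i\rangle$.

A \emph{level} is an index $j\in[n-1]$. Let $E_j$ be the projection onto the first $j$ coordinates and $T_j^\pi=T^\pi(E_j)$. The values of $T^\pi_j$ lie in the hypersimplex $D_j=\operatorname{conv}\{\one_I:|I|=j\}$.

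Fix $\pi$. For a tuple $J=(J_1,\dots,J_n)$ of subsets of $[n]$ with $|J_k|=k$, not necessarily nested, let $\mu_J$ be the product over $k$ of the $J_k$-th coordinates of the $f_{\pi[k]}$. Define $\varepsilon^J_j\in\mathbb Z^n$ for $0\le j\le n$ by requiring that its entries indexed by $\pi[k]$ sum to $|J_k\cap[j]|$ for all $k$. Suppressing the denominator $\prod_k\langle f_{\pi[k]},f'_{\pi[k]}\rangle$, we have
\begin{equation}\label{eq:mon}
\sum_J\mu_J\bar\mu_J=1,\qquad T_j^\pi=\sum_J\varepsilon_j^J\,\mu_J\bar\mu_J.
\end{equation}

Let $\Gamma$ be a vertex or an edge of $D_j$. Let $L$ and $L'$ be the sets of coordinates that are identically $1$ and $0$ on $\Gamma$, respectively. The other indices are \emph{free}; an edge has two of them. We say that $\pi$ is \emph{adapted} to $\Gamma$ if $\Gamma$ is a vertex or its free indices are consecutive in $\pi$. In this case let $Y$ be the set of complete flags at which $T^\pi_j\in\Gamma$, and let $\fn^\pi_\Gamma$ be the pullback to $\cG$ of its vanishing ideal. We use the same notation in the local rings of any variety over $\cG$. Call $I\subset[n]$ \emph{nonseparating} if it contains all or none of the free indices.

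\begin{lem}\label{lem:flag}
Let $\pi$ be adapted to $\Gamma$ and $d\in\Gamma$.
\begin{enumerate}[a)]
\item $Y$ is a smooth subvariety. Near $Y$ its ideal is generated by the equations expressing that $F_{\pi[k]}$ is $E_j$-invariant for all nonseparating $\pi[k]$.
\item We have $\mu_J\in\fn_\Gamma^\pi$ unless $\varepsilon^J_j$ is a vertex of $\Gamma$.
\item If $a\in\R^n$ attains its minimum on $D_j$ at all points of $\Gamma$, then $a\cdot(T^\pi_j-d)$ is $\fn^\pi_\Gamma$-semidefinite. If $a$ attains it nowhere else, then $a\cdot(T^\pi_j-d)$ is $\fn^\pi_\Gamma$-definite.
\end{enumerate}
\end{lem}

\begin{proof}
For a nonfree index $i$, the value of $|T^\pi_{j,i}-d_i|$ is $\|(E_j-d_i)u_i\|^2$. Hence $Y$ consists of the flags for which each nonseparating $F_{\pi[k]}$ is $E_j$-invariant and meets the image of $E_j$ in dimension $\sum_{i\in\pi[k]}d_i$. So $Y$ is the preimage of an open and closed part of the fixed scheme of the involution $I-2E_j$ on a partial flag variety. This fixed scheme is smooth, which proves a).

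On $Y$, the $J_k$-th coordinate of a nonseparating $f_{\pi[k]}$ vanishes unless $|J_k\cap[j]|$ is the above dimension. For the separating $k$, if there is one, we have $f_{\pi[k]}=f_{\pi[k-1]}\wedge u$. This allows only the two values given by the endpoints of $\Gamma$, and b) follows.

By b) and \eqref{eq:mon}, the kernel in c) lies in $[\fn^\pi_\Gamma,\fn^\pi_\Gamma]$, and its values are nonnegative. In the second case they are bounded below by a positive multiple of the sum of the $\|(E_j-d_i)u_i\|^2$ over nonfree $i$. Up to a constant, this sum dominates the squared displacement of the partial flag under $I-2E_j$, and hence the squared distance to $Y$. Now expand in local coordinates on the flag variety that cut out $Y$.
\end{proof}

Let $\fn_\Gamma$ be the sum of the $\fn^\pi_\Gamma$ over all adapted $\pi$.

\begin{lem}\label{lem:compare}
If $\pi$ lists first $L$, then the free indices and then $L'$, and if $\pi^*$ is the reversed ordering, then $\fn_\Gamma=\fn_\Gamma^\pi+\fn_\Gamma^{\pi^*}$.
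\end{lem}

\begin{proof}
We may assume that the right-hand side is a proper ideal of a local ring, and we work over the quotient ring. Let $U$ and $U'$ be the image and kernel of $E_j$. By Lemma~\ref{lem:flag}a) we have $F_L\subset U\subset F_{[n]\setminus L'}$ and $F_{L'}\subset U'\subset F_{[n]\setminus L}$. If $I$ contains no free index, then $F_I\supset F_{I\cap L}\oplus F_{I\cap L'}$. If it contains two, then $F_I\subset F_{I\cup L}\cap F_{I\cup L'}$, where the first module contains $U$ and the second contains $U'$. In both cases the two sides are direct summands of the same rank, so they agree. Thus each nonseparating $F_I$ is $E_j$-invariant with the required ranks, and Lemma~\ref{lem:flag}a) gives the claim.
\end{proof}

Call $J$ \emph{framed at $j$} if $\varepsilon^J_{j-1}=\one_L$ and $\varepsilon^J_{j+1}=\one_{L\cup\{i,l\}}$ for some $L,i,l$. Its \emph{frame} is the edge $[\one_{L\cup\{i\}},\one_{L\cup\{l\}}]$. Then $J_k$ contains exactly one of $j,j+1$ if and only if $\pi[k]$ contains exactly one of $i,l$. These $k$ form an interval. Permuting the choices between $j$ and $j+1$ within this interval produces the \emph{class} of $J$. All its members have the same $\varepsilon_{j'}$ for $j'\ne j$.

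The average $\hat\varepsilon$ of the vectors $\varepsilon_j$ over the class lies on the frame, because $j$ is chosen with the same frequency for each $k$ in the interval. The vector $\varepsilon^J_j$ is an endpoint of the frame exactly when the class has one element. This is always so if $i,l$ are consecutive in $\pi$.

Suppose that two members $J,J'$ differ by exchanging the choices at $k$ and $k+1$. Let $A=J_k\setminus\{j,j+1\}$. Since $n\le4$, we have $J_{k+1}\setminus\{j,j+1\}=A\cup\{r\}$ for some $r$. Replacing $J_k$ by $A\cup\{r\}$ and $J_{k+1}$ by $A\cup\{j,j+1\}$ gives a tuple $J''$, which we call a \emph{companion} of the class. Put $j''=j+1$ if $r>j+1$ and $j''=j-1$ if $r<j$.

\begin{lem}\label{lem:average}
The sum of $(\varepsilon_j^J-\hat\varepsilon)\mu_J\bar\mu_J$ over a class is a sum of terms $h\mu_J\bar\mu_{J''}$ and $h\mu_{J''}\bar\mu_J$. Here $J$ is a member, $J''$ is a companion, and $h$ is a real linear combination of the vectors $\varepsilon_j-\hat\varepsilon$ of the class. Moreover, $\varepsilon^{J''}_{j''}$ is not a vertex, and $\mu_{J''}\in(\fn^\pi_\Psi)^2$ for the vertex $\Psi=\varepsilon^J_{j''}$.
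\end{lem}

\begin{proof}
The three-term incidence relation for $F_{\pi[k]}\subset F_{\pi[k+1]}$ gives $\mu_J\pm\mu_{J'}=\pm\mu_{J''}$. Thus $\mu_J\bar\mu_J-\mu_{J'}\bar\mu_{J'}=\pm\mu_J\bar\mu_{J''}\pm\mu_{J''}\bar\mu_{J'}$. Such exchanges connect the class, and the coefficients $\varepsilon^J_j-\hat\varepsilon$ sum to zero. This proves the first claim. The entry of $\varepsilon^{J''}_{j''}$ at $\pi(k+1)$ is $2$ or $-1$. Finally, both $|J''_k\cap[j'']|$ and $|J''_{k+1}\cap[j'']|$ differ from their values for $J$, so two factors of $\mu_{J''}$ lie in $\fn^\pi_\Psi$.
\end{proof}

\subsection{Triple points and weights}
Write $\varphi(x,u)=\sum x_iA_i+A_0(u)$, with $\sum A_i=0$, for a real symmetric pencil on a Euclidean space $V$ that defines $S$.

\begin{lem}\label{lem:red}
It suffices to prove Theorem~\ref{thm:main} when $n\in\{3,4\}$, the pencil $\varphi$ is equivariant and injective, $\varphi(e)=I$ for some $e\in\R^g$, and the matrices $\varphi(y)$, $y\in\E$, have no common eigenvector.
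\end{lem}

\begin{proof}
The case $n=1$ is trivial. For $n=2$ take $A_1\otimes X+A_2\otimes(\tr(X)I-X)+A_0(u)\otimes I$.

An invariant subspace of $\E$ contains $P_n$ or lies in $\R^g$. The theorem is trivial if $S\subset\R^g$ or $P_n\subset\ker\varphi$. Hence we may pass to the span of $S$, and we may divide by $\ker\varphi$ at any stage. Averaging gives a fixed interior point $e$. We can then assume that $\varphi(e)=I$, and we make $\varphi$ equivariant by taking the direct sum of its permuted copies.

The span of the common eigenvectors splits off. It defines a symmetric polyhedral cone, which is handled as in \cite{SS}: for $a_1\ge\dots\ge a_n$, all permutations of $a\cdot\lambda(X)+b(u)\ge0$ hold if and only if
$$(b(u)+a_n\tr X)I+\sum_{k<n}(a_k-a_{k+1})\cL_k(X)\succeq0\quad\text{on }\bigotimes_k\wedge^k\C^n.$$
Since $\Lambda$ commutes with intersections, only the other summand remains.
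\end{proof}

We keep these assumptions. The base $S_1=\{y\in S:\tr\varphi(y)=\dim V\}$ is compact. Put $B_{il}=A_i-A_l$, and $a(v)=(\langle A_iv,v\rangle)_i$ for a unit vector $v\in V_\C$.

\begin{Def}
A \emph{triple point} is a point $z\in\partial S_1$ whose coordinates agree on a three-element set $\Theta\subset[n]$. For $n=4$ the remaining index is its \emph{odd index}. A vector is \emph{tangent} if it is supported on $\Theta$ and has sum zero. Let $\Pi_z$ be the orthogonal projection onto $\ker\varphi(z)$. We call $z$ \emph{smooth} if $\Pi_z\varphi(h)\Pi_z=0$ for all tangent $h$, and \emph{conical} otherwise.
\end{Def}

The points of $S_1$ whose coordinates agree on $\Theta$ lie on a line through $e$. So there are finitely many triple points.

\begin{lem}\label{lem:triple}
Let $y\in S_1$ and $\varphi(y)v=0$, and assume that $a(v)$ is constant on a three-element set $\Theta$. Then $y$ is a triple point for $\Theta$, and no other point of $S_1$ annihilates $v$. Moreover, $B_{il}v=0$ for at most one pair $\{i,l\}\subset\Theta$. If $n=4$, then $a(v)$ is not constant.
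\end{lem}

\begin{proof}
For each permutation $\sigma$ of $\Theta$ we have $\langle\varphi(\sigma y)v,v\rangle=0$, and thus $\varphi(\sigma y)v=0$. So the average $\bar y$ of these points annihilates $v$. If all tangent vectors did so too, then $v$ would be a common eigenvector, since $\dim\E\le4$ and $\varphi(e)=I$. This proves $y=\bar y$ and the claim on the $B_{il}$. A second point annihilating $v$ would be the other triple point for $\Theta$, but $e$ lies between the two. If $n=4$, then $y-e\in P_4$, and $a(v)\cdot(y-e)=-1$.
\end{proof}

The lemma applies in particular to every kernel vector of a smooth triple point.

\begin{cns}\label{cns:weights}
We define polynomial maps on $V_\C$ by
\begin{align*}
q_{il}(v)&=B_{il}v\otimes\bigotimes_{z\text{ conical}}\big(\Pi_zB_{il}v,\,(I-\Pi_z)v\big),\\
q_\pi(v)&=\bigotimes_{\{i,l\}}q_{il}(v)\otimes\bigotimes_z(I-\Pi_z)v.
\end{align*}
In the second line $\{i,l\}$ runs over the pairs that are not consecutive in $\pi$. The last product occurs only for $n=4$, and it runs over the smooth triple points with odd index $\pi(2)$ or $\pi(3)$. The $q_\pi$ are nonzero, and by symmetry they are homogeneous of the same degree. Let $q=(q_\pi)_\pi:V_\C\to Q=\bigoplus_\pi Q_\pi$.
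\end{cns}

\begin{lem}\label{lem:weights}
\begin{enumerate}[a)]
\item If $a(v)$ has no three equal entries and $\pi$ sorts $a(v)$ increasingly or decreasingly, then $q_\pi(v)\ne0$.
\item Let $v$ be a kernel vector of a smooth triple point. For $n=4$ assume that its odd index is $\pi(1)$ or $\pi(4)$. Then $q_\pi(v)\ne0$ unless $B_{il}v=0$ for a pair in $\Theta$ that is not consecutive in $\pi$. In particular $q(v)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $q_{il}(v)=0$, then $a_i(v)=a_l(v)$. If $(I-\Pi_z)v=0$ for a smooth $z$, then $a(v)$ has three equal entries. This gives a). In b), Lemma~\ref{lem:triple} shows that the factors belonging to other triple points do not vanish. It also shows that $B_{il}v=0$ for at most one pair, which lies in $\Theta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{The linear matrix inequality}
Let $Z$ be the product of $\cG$ with the closure of the graph of $q$ in $\PP(V_\C)\times\PP(Q)$. We embed it in $\PP(H)$ by
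$$([v],[\omega],F)\mapsto\xi=v\otimes\omega\otimes\bigotimes_If_I,\qquad H=V_\C\otimes Q\otimes\bigotimes_I\wedge^{|I|}\C^n.$$
We identify a matrix $A$ on $V$ with the kernel $\langle Av,v'\rangle/\langle v,v'\rangle$, and we write $a$ for the vector of kernels $(A_i)_i$. The kernels $w_\pi=\langle\omega_\pi,\omega'_\pi\rangle/\langle\omega,\omega'\rangle$ sum to $1$. Put
$$K(X,u)=A_0(u)+\sum_\pi w_\pi\;a\cdot T^\pi(X).$$
Then $K(X,u)=\langle\Phi(X,u)\xi,\xi'\rangle/\langle\xi,\xi'\rangle$ for a Hermitian pencil $\Phi$ on $H$. Let $\Phi_N$ be the compression of $\Phi\otimes I^{\otimes(N-1)}$ to the span of all $\xi^{\otimes N}$ with $[\xi]\in Z$. Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{thm}\label{thm:lmi}
For large $N$ we have $\Lambda(S)=\{(X,u):\Phi_N(X,u)\succeq0\}$.
\end{thm}

The construction is equivariant under the unitary group, so it is enough to consider diagonal $X$, i.e., points $x\in\E$. If $x\notin S$, choose $v$ with $\langle\varphi(x)v,v\rangle<0$ and let the $F_I$ be the coordinate subspaces. At such a point $K(x)$ is negative, so $\Phi_N(x)\not\succeq0$ for all $N$.

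For the converse, note that $\Phi_N(x)\succeq0$ implies $\Phi_{N+1}(x)\succeq0$. If no $N$ works, there are points $x^{(N)}\in S_1$ with $\Phi_N(x^{(N)})\not\succeq0$. By symmetry and density we can assume that their $n$ coordinates decrease strictly. They define a point $x\in S_1(R)$, and we put $K=K(x)$.

\emph{We will show that Proposition~\ref{prop:crit} applies to $K$.} Then $\Phi_N(x)\succeq0$ for some $N$. Hence $\Phi_N(x^{(N')})\succeq0$ for some $N'\ge N$, which is a contradiction.

\subsection{The scales of $x$}
Write $x=c+\sum_jt_j\one_{[j]}$ with $c\in R^g$ and $t_j>0$. For real points $d_j\in D_j$ the vector
$$y(d)=c+\sum_jt_jd_j$$
is majorized by $x$. So it is a convex combination of permuted copies of $x$, and it lies in $S_1(R)$. If $\st x$ is an interior point of $S_1$, it follows that $K(p)>0$ for all $p$, and we can take the coordinates of $H$ as the forms $s_a$. So let $\st x\in\partial S_1$.

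If $\st x$ is a triple point, we call $x$ \emph{smooth} or \emph{conical} accordingly. Then two consecutive $t_j$ are infinitesimal. We call these levels \emph{inner} and let $\tau$ be the larger of the two values. For $n=4$ the remaining level $b\in\{1,3\}$ has $\st t_b>0$. In all cases put
$$m_j=\max\big(t_j,\min_{j'=j\pm1}t_{j'}\big),\qquad\theta_j=\begin{cases}\tau&\text{if $x$ is smooth and $j$ is inner,}\\1&\text{otherwise,}\end{cases}$$
where $j'$ runs over the neighboring levels. We have $m_j=\tau$ for inner levels and $\st m_j>0$ for all others. So $t_j\le m_j\lesssim\theta_j$.

Call $j$ \emph{thin} if $t_j\ll m_j$. The level $b$ is not thin. A neighbor $j'$ of a thin level $j$ is not thin, and it satisfies
\begin{equation}\label{eq:nbr}
t_{j'}\ge m_j,\qquad\theta_{j'}\ge\theta_j.
\end{equation}

For $y=y(d)$ let $\fp(y)$ be the $\OO$-span of the coordinates of $\varphi(y)^{1/2}v$, or the ideal they generate. The kernel $\varphi(y)$ is $\fp(y)$-definite. An inequality $\varphi(y)\lesssim\varphi(y')+\varphi(y'')+sI$ implies $\fp(y)\subset\fp(y')+\fp(y'')+(\sqrt s)$, and likewise for more summands.

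If $x$ is smooth or conical, call $y(d)$ \emph{central} if $n=3$ or $d_b$ is a vertex. Then $z=\st y(d)$ is a permuted copy of $\st x$. Averaging the corresponding copy of $x$ over the permutations of $\Theta$ gives a point $\bar y=(1-\eta)z+\eta e$ with $\eta\geq0$ infinitesimal and $\|y(d)-\bar y\|\lesssim\tau$.

\begin{lem}\label{lem:central}
Let $y$ be central and $\Pi=\Pi_z$.
\begin{enumerate}[a)]
\item There are bounded matrices $M,M'$ over $R$ with $I-\Pi=\tau M+M'\varphi(y)$.
\item If $x$ is smooth, $h$ is a real tangent vector and $0<t\le\tau$, then $\pm t\varphi(h)\lesssim\varphi(y)+t\tau I$.
\item We have $\tau\theta_j\lesssim\eta$ for inner $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $\varphi(\bar y)=(1-\eta)\varphi(z)+\eta I$ has a bounded inverse $M'$ on the image of $I-\Pi$, which we extend by zero. Then $I-\Pi=M'\varphi(y)-M'\varphi(y-\bar y)$, which is a). In b) we have $\Pi\varphi(h)\Pi=0$. So a) gives $|\langle\varphi(h)v,v\rangle|\lesssim\tau\|v\|^2+\|v\|\|\varphi(y)v\|$, and the claim follows.

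For c), the convex hull of the six points with average $\bar y$ contains a disc about $\bar y$ of radius $\gtrsim\tau$. Thus $\pm\tau\varphi(h)\lesssim\varphi(\bar y)$ for real tangent $h$, while $\Pi\varphi(\bar y)\Pi=\eta\Pi$. In the conical case this gives $\tau\lesssim\eta$. In the smooth case $\varphi(h)\Pi\ne0$ for some $h$ by Lemma~\ref{lem:triple}, and the Cauchy--Schwarz inequality gives $\tau^2\lesssim\eta$.
\end{proof}

The weights were designed for the next lemma.

\begin{lem}\label{lem:W}
Let $y=y(d)$ and $y'=y(d')$, where $d$ and $d'$ differ only at level $j$, by a nonzero multiple of $\delta_i-\delta_l$. Then the coordinates of $t_j\sqrt{\theta_j/m_j}\;q_{il}(v)$ lie in the ideal $\fa=\fp(y)+\fp(y')$.
\end{lem}

\begin{proof}
The matrix $t_jB_{il}$ is a real multiple of $\varphi(y)-\varphi(y')$, so $t_jB_{il}v$ has coordinates in $\fa$. This suffices unless $x$ is conical and $j$ is inner. In that case we may assume that $y,y'$ are central, since replacing $d_b$ by a vertex of the smallest face containing it can only shrink $\fa$. If $\tau\ll\eta$, then $\varphi(y)\succeq\tau I$ and we are done. Otherwise $\|\Pi\varphi(y)^{1/2}\|^2=\|\Pi\varphi(y)\Pi\|\lesssim\tau$, and the same holds for $y'$. Hence $(t_j/\sqrt\tau)\Pi B_{il}v$ has coordinates in $\fa$. By Lemma~\ref{lem:central}a), so does $(t_j/\sqrt\tau)B_{il}v\otimes(I-\Pi)v$.
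\end{proof}

\subsection{A Gram matrix for $K$}
Fix $\pi$. Call $J$ \emph{mixed at $j$} if $j$ is thin and $J$ is framed at $j$ with a class of more than one element. Call $J$ \emph{bad at $j$} if it is not mixed at $j$ and $\varepsilon_j^J$ is not a vertex. Define $\hat\varepsilon^J_j\in D_j$ to be the class average if $J$ is mixed at $j$, some vertex if it is bad at $j$, and $\varepsilon^J_j$ otherwise. Put $y^J=y(\hat\varepsilon^J)$.

Call $(\pi,J)$ \emph{tame} if $x$ is smooth and, in case $n=4$, the vector $\varepsilon^J_b$ is a vertex such that the odd index $o$ of $\st y^J$ is $\pi(1)$ or $\pi(4)$. Then $y^J$ is central. For $n=4$ the $o$-th entry of $\varepsilon^J_j$ is $0$ at all levels if $b=3$, and $1$ at all levels if $b=1$; this is read off from $J_1$ or $J_3$. At bad levels we choose vertices with the same $o$-th entry. Thus all $\varepsilon^J_j-\hat\varepsilon^J_j$ are tangent for tame pairs. Put $\theta^J=\tau$ if $(\pi,J)$ is tame and $\theta^J=1$ otherwise.

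Consider the coordinates of
\begin{enumerate}[(i)]
\item $\varphi(y^J)^{1/2}v$,
\item $\sqrt{t_j\theta^J}\,v$, if $J$ is bad at $j$,
\item $t_j\sqrt{\theta^J/m_j}\,v$, if $J$ is mixed at $j$.
\end{enumerate}
Multiply them in all possible ways by $\mu_J$, by a coordinate of $\omega_\pi$, and by one coordinate of each $f_I$ outside the flag of $\pi$. As $\pi$ and $J$ vary, we obtain our linear forms $s_a$ on $H$.

\begin{lem}\label{lem:gram}
We have $K=\sum G_{ab}s_a\bar s_b/\langle\xi,\xi'\rangle$ with $G_{ab}\in\OO$.
\end{lem}

\begin{proof}
By \eqref{eq:mon},
$$K=\sum_\pi w_\pi\sum_J\Big(\varphi(y^J)+\sum_jt_j\varphi(\varepsilon^J_j-\hat\varepsilon^J_j)\Big)\mu_J\bar\mu_J.$$
The terms $\varphi(y^J)$ are covered by (i). A bad level contributes a term $t_j\varphi(h)\mu_J\bar\mu_J$. By Lemma~\ref{lem:average}, a mixed class contributes terms $t_j\varphi(h)\mu_J\bar\mu_{J''}$ and conjugates of such terms. Here $J''$ is bad at $j''$, because $j''$ is not thin.

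We claim that $J$ and $J''$ are both tame or both not tame. This is only an issue for smooth $x$ and $n=4$. If $r$ belongs to the set $\Theta$ of $\st x$, as $j$ and $j+1$ do, then $\varepsilon_b^{J''}=\varepsilon_b^J$. Otherwise $\varepsilon_b^{J''}$ has an entry $2$ or $-1$. In that case, if $\varepsilon_b^J$ is a vertex, then its odd index is $\pi(k+1)\in\{\pi(2),\pi(3)\}$. So neither is tame.

Terms that are not tame are covered by (ii) and (iii), since $t_j=(t_j/\sqrt{m_j})\sqrt{m_j}$ and $m_j\le t_{j''}$.

In the tame case $h$ is tangent. Let $\fc$ be the $\OO$-span of the coordinates of $(I-\Pi)v$ and $\tau v$. As $\Pi\varphi(h)\Pi=0$, the form $\tau\varphi(h)$ lies in $\fc\otimes\bar\fc$. By Lemma~\ref{lem:central}a), $\fc$ lies in the span of $\fp(y^J)$ and the coordinates of $\tau v$, and the same holds with $J''$ in place of $J$. For a bad level, give each of the two sides the factor $\sqrt{t_j/\tau}$. For a mixed class we have $m_j=t_{j''}=\tau$, and we give the whole factor $t_j/\tau$ to the side of $\mu_J$. In both cases each side lies in the span of (i)--(iii).
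\end{proof}

\subsection{The local ideals}
Fix $p=([v_0],[\omega],F)\in Z$ with $\|v_0\|=1$. Put
$$d_j=\sum_\pi w_\pi(p)T_j^\pi(p)\in D_j,\qquad y=y(d),\qquad\fp=\fp(y)\subset\cO_p.$$
Then
$$K=\varphi(y)+\sum_jK_j,\qquad K_j=t_j\sum_\pi w_\pi\;a\cdot(T_j^\pi-d_j).$$
If $\varphi(\st y)v_0\ne0$, then $K(p)>0$ and $\fb=\cO_p$ has the required properties. So we assume $\varphi(\st y)v_0=0$, which means that $\fp$ is proper. Call the level $j$ \emph{saturated} if $\sqrt{t_j\theta_j}\in\fp$.

Write $\st y$ as a convex combination of permuted copies of $\st x$. Every copy that occurs annihilates $v_0$. So if $x$ is smooth, then $a(p)=a(v_0)$ has three equal entries. Whenever $a(p)$ has three equal entries, Lemma~\ref{lem:triple} shows that only one copy occurs and that it is a triple point. Then $y$ is central, and $\Theta$, $o$, $\Pi$, $M$ will refer to $y$.

We now define a vector of Hermitian kernels $a^j$ for each level. If $\theta_j=1$, let $a^j=a$. If $\theta_j=\tau$, choose the entries indexed by $\Theta$ so that
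$$a^j\cdot h=\tau^{-1}(\Pi+\tau M)^t\varphi(h)(\Pi+\tau M)\quad\text{for all tangent }h.$$
This matrix is bounded because $\Pi\varphi(h)\Pi=0$. For $n=4$ let $a^j_o$ be a real constant. We take it larger than the other entries of $a^j(p)$ if $b=3$, and smaller if $b=1$. We use the same vector for both inner levels. Lemma~\ref{lem:central}a) gives
\begin{equation}\label{eq:reduced}
\varphi(h)-\tau\,a^j\cdot h\in[\fp,\cO_p]+[\cO_p,\fp]\quad\text{for tangent }h.
\end{equation}
Let $\tilde a\in\R^n$ be the value at $p$ of this vector if $x$ is smooth, and $\tilde a=a(p)$ otherwise. Call $p$ \emph{regular} if $\tilde a$ has no three equal entries. Let $\Gamma_j$ be the face of $D_j$ on which $\tilde a$ is minimal.

\begin{lem}\label{lem:normal}
\begin{enumerate}[a)]
\item If $j$ is not saturated, then $d_j\in\Gamma_j$, and $\Gamma_j$ is the face on which $a^j(p)$ is minimal.
\item If $p$ is not regular, then the inner levels are saturated, and for $n=4$ the face $\Gamma_b$ is a vertex.
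\item If $p$ is regular and $\pi$ sorts $\tilde a$ increasingly or decreasingly, then $q_\pi(v_0)\neq0$.
\end{enumerate}
In particular, $\Gamma_j$ is a vertex or an edge for every unsaturated level $j$.
\end{lem}

\begin{proof}
Suppose that $\sqrt s\notin\fp$ for some bounded $s>0$. In an orthonormal eigenbasis of $\varphi(y)$, the components of $v_0$ belonging to eigenvalues $\gtrsim s$ must be infinitesimal. Deleting them gives a vector $v_1$ with
\begin{equation}\label{eq:v1}
\st v_1=v_0,\qquad\langle\varphi(y)v_1,v_1\rangle\ll s.
\end{equation}
Take $s=t_j\theta_j$. Then
\begin{equation}\label{eq:v2}
\st\big(\langle\varphi(h)v_1,v_1\rangle/\theta_j\big)=a^j(p)\cdot\st h
\end{equation}
for all bounded $h$ if $\theta_j=1$. If $\theta_j=\tau$, this holds for bounded tangent $h$, by Lemma~\ref{lem:central}a) and because $\|\varphi(y)v_1\|\ll\tau$. If $d_j+h\in D_j$, then $\varphi(y+t_jh)\succeq0$. So \eqref{eq:v1} and \eqref{eq:v2} give $a^j(p)\cdot h\ge0$, where $h$ must be tangent if $\theta_j=\tau$. This proves a) unless $x$ is smooth and $n=4$.

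Suppose that $n=4$ and $a(p)$ has three equal entries. The level $b$ is not saturated, so the vertex $d_b$ minimizes $a(p)$. Since $a(p)$ is constant on $\Theta$ but not constant, $d_b$ is the only minimizer. Thus $\Gamma_b=\{d_b\}$; for smooth $x$ this holds by the choice of $a^j_o$. Whenever $w_\pi(p)>0$ we have $T^\pi_b(p)=d_b$, so $u_o$ is a multiple of $\delta_4$ if $b=3$, and of $\delta_1$ if $b=1$. Therefore all $d_j$ have the same $o$-th entry. For smooth $x$ the points of $\Gamma_j$ have this $o$-th entry too, so they differ from $d_j$ by tangent vectors. This completes a).

For b), note that $a(p)$ has three equal entries. By the previous paragraph, or trivially if $n=3$, we have $y-\bar y=\tau h$ with $h$ bounded and tangent. Let $j$ be an inner level with $t_j=\tau$. If it is not saturated, then \eqref{eq:v1} and \eqref{eq:v2} give $\langle\varphi(\bar y)v_1,v_1\rangle\ll\tau\theta_j$, because $\tilde a$ is constant on $\Theta$. Since $\varphi(\bar y)\succeq\eta I$, this contradicts Lemma~\ref{lem:central}c). So $j$ is saturated, and hence so is the other inner level.

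Part c) is Lemma~\ref{lem:weights}a) if $x$ is not smooth. If $x$ is smooth, then $\tilde a\cdot h=2\operatorname{Re}\langle\varphi(h)v_0,\st(M)v_0\rangle$ for tangent $h$. So $B_{il}v_0=0$ implies $\tilde a_i=\tilde a_l$ for $i,l\in\Theta$, and Lemma~\ref{lem:weights}b) applies.
\end{proof}

Let $\fq_\pi\subset\cO_p$ be generated by the coordinates of $\omega_\pi$, so that $w_\pi$ is $\fq_\pi$-definite. If $p$ is regular or $x$ is smooth, then $q(v_0)\ne0$, and $\fq_\pi$ is generated by the coordinates of $q_\pi(v)$.

For an unsaturated level $j$ let $\fd_j=\fn_{d_j}$ if $d_j$ is a vertex, and $\fd_j=\cO_p$ otherwise. Let $\fp_j$ be the sum of the ideals $\fp(y+t_j(\one_I-d_j))$ over the vertices $\one_I$ of $\Gamma_j$. We have $\fp_j=\fp$ unless $d_j$ is an endpoint of an edge $\Gamma_j$. We always have $\fp_j\subset\fp+(\sqrt{t_j\theta_j})$, by Lemma~\ref{lem:central}b) if $\theta_j=\tau$. Define
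$$\fb=\fp+\sum_{j\text{ unsaturated}}\Big(\sqrt{t_j\theta_j}\sum_{\pi\text{ adapted to }\Gamma_j}\fq_\pi\fn^\pi_{\Gamma_j}\;+\;\fp_j\fd_j\Big).$$

Suppose that $p$ is regular. By Lemmas~\ref{lem:compare} and \ref{lem:normal}c), the inner sum equals $\fn_{\Gamma_j}$. This ideal is proper, because $T_j^\pi(p)\in\Gamma_j$ whenever $w_\pi(p)>0$. In the same way, if $d_j$ is a vertex, then $\fd_j$ is the sum of the $\fq_\pi\fn^\pi_{d_j}$ over the $\pi$ adapted to $\Gamma_j$.

Call $\pi$ \emph{wild} if $x$ is smooth, $n=4$ and $o\in\{\pi(2),\pi(3)\}$. If $\pi$ is wild and $j$ is inner, let $\fr=\fr_{\pi,j}$ be the product of the ideals $(q_{il})$ over the pairs not consecutive in $\pi$. By Construction~\ref{cns:weights} and Lemma~\ref{lem:central}a),
\begin{equation}\label{eq:wild}
\fq_\pi\subset(\fp+(\tau))\,\fr.
\end{equation}
In all other cases let $\fr=\fq_\pi$. For unsaturated $j$ we have
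\begin{equation}\label{eq:in}
\begin{aligned}
\sqrt{t_j\theta_j}\;\fr\,\fn^\pi_{\Gamma_j}&\subset\fb&&\text{if $\pi$ is adapted to $\Gamma_j$,}\\
t_j\sqrt{\theta_j/m_j}\;\fr\,\fd_j&\subset\fb&&\text{otherwise.}
\end{aligned}
\end{equation}
The first inclusion holds by definition if $\fr=\fq_\pi$, and otherwise because $p$ is regular. In the second case $\Gamma_j$ is an edge, so $p$ is regular and Lemma~\ref{lem:W} applies.

Finally, let $x$ be smooth and $n=4$, let $j$ be inner, and let $\pi$ not be wild. Every $J$ with $\varepsilon_b^J=d_b$ is tame, so $\varepsilon^J_j$ and $d_j$ have the same $o$-th entry. Hence \eqref{eq:mon} and Lemma~\ref{lem:flag}b) give
\begin{equation}\label{eq:odd}
t_jw_\pi(T^\pi_j-d_j)_o\in t_j[\fb,\fb],\quad\text{which is $\fb$-negligible.}
\end{equation}

\begin{lem}\label{lem:definite}
The kernel $K$ is $\fb$-definite.
\end{lem}

\begin{proof}
Throughout, negligible means $\fb$-negligible.

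\emph{Step 1: $K_j$ is negligible for saturated $j$.} The vector $\sum w_\pi T^\pi_j-d_j$ vanishes at $p$. If $\theta_j=1$, then $t_j\in[\fp,\fp]$ and we are done. If $\theta_j=\tau$, then $t_j\varphi(h)\in[\fp,\fp]$ for tangent $h$ by \eqref{eq:reduced}, so only the $o$-th entry remains. Its contribution is negligible by \eqref{eq:odd} if $\pi$ is not wild. For wild $\pi$ we have $\sqrt{t_j}\,\fq_\pi\subset\fm\fp$ by \eqref{eq:wild}.

\smallskip
Now let $j$ be unsaturated. If $\Gamma_j$ is an edge, let $i,l$ be its free indices, labeled so that $d_{j,l}<1$. Put $\alpha=\delta_l-\delta_i$ and $\gamma^\pi=(T^\pi_j-d_j)_l$. If $\Gamma_j$ is a vertex, put $\alpha=0$ and $\gamma^\pi=0$. Write
$$T^\pi_j-d_j=\gamma^\pi\alpha+\nu^\pi.$$
The entries of $\nu^\pi$ are affine functions of $T_j^\pi$ that vanish on $\Gamma_j$. By \eqref{eq:mon} and Lemma~\ref{lem:flag}b) they lie in $[\fn,\fn]$, where $\fn=\fn^\pi_{\Gamma_j}$ if $\pi$ is adapted and $\fn=\fd_j$ otherwise. By \eqref{eq:in} we have $t_j\fr\fn\subset\fb$.

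\emph{Step 2: the entries of $t_j\theta_j[\fr,\fr]\nu^\pi$ lie in $[\fb,\fb]$, and they are negligible if $j$ is thin and $\pi$ is not adapted.} If $\pi$ is adapted or $j$ is not thin, this is \eqref{eq:in}. In the remaining case $p$ is regular and $\Gamma_j$ is an edge. So the neighboring faces $\Gamma_{j'}$ are vertices, and their levels are unsaturated by \eqref{eq:nbr}. The ideal $\fe=\sum_{j'=j\pm1}\fn_{\Gamma_{j'}}$ is proper, and $\sqrt{m_j\theta_j}\,\fe\subset\fb$.

If $\mu_J\notin\fe$, then $J$ is framed at $j$ with frame $\Gamma_j$. If $J$ has this frame and is not mixed, it does not contribute to $\nu^\pi$. If it has this frame and is mixed, then $\mu_J\in\fd_j$. Lemma~\ref{lem:average} now shows that the entries of $\nu^\pi$ lie in
$$[\fe,\fe]+[\fd_j,\fe^2]+[\fe^2,\fd_j].$$
The first summand gives a negligible term because $t_j\ll m_j$. For the other two use $t_j\theta_j=t_j\sqrt{\theta_j/m_j}\cdot\sqrt{m_j\theta_j}$, together with \eqref{eq:in} and $\fe^2\subset\fm\fe$.

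\emph{Step 3: the difference $t_jw_\pi\,a\cdot\nu^\pi-t_j\theta_jw_\pi\,a^j(p)\cdot\nu^\pi$ is negligible.} By Step~2 we may replace $a^j(p)$ by $a^j$. This settles the case $\theta_j=1$, so let $\theta_j=\tau$. If $\pi$ is wild, then by \eqref{eq:wild} the entries of $t_jw_\pi\nu^\pi$ lie in
$$t_j[\fp,\fp]+\tau[\fp,t_j\fr\fn]+\tau[t_j\fr\fn,\fp]+\tau\cdot t_j\tau[\fr,\fr]\nu^\pi,$$
so both terms are negligible. If $\pi$ is not wild, then \eqref{eq:odd} and \eqref{eq:reduced} leave us with the entries of $t_jw_\pi[\fp,\cO_p]\nu^\pi$ and their conjugates. They lie in $[\fq_\pi\fn\fp,\,t_j\fq_\pi\fn]$, which is negligible if $\fq_\pi\fn$ is proper. Otherwise $t_j\in\fb$ and $w_\pi(p)>0$. The latter implies $\nu^\pi(p)=0$, so these entries are again negligible.

\emph{Step 4: conclusion.} Modulo negligible terms,
$$K_j\equiv t_j\varphi(\alpha)\sum_\pi w_\pi\gamma^\pi+\sum_\pi t_j\theta_jw_\pi\,a^j(p)\cdot(T^\pi_j-d_j).$$
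Consider a term of the second sum. If $\pi$ is adapted, it is $\sqrt{t_j\theta_j}\,\fq_\pi\fn^\pi_{\Gamma_j}$-definite by Lemma~\ref{lem:flag}c). If $\pi$ is not adapted and $j$ is thin, it is negligible. In the remaining case it is semidefinite for the ideal $\sqrt{t_j\theta_j}\,\fq_\pi\fd_j\subset\fb$. This follows from Lemma~\ref{lem:flag}c) if $d_j$ is a vertex, and from $a^j(p)\cdot(T_j^\pi(p)-d_j)\ge0$ otherwise.

The sum $\sum w_\pi\gamma^\pi$ vanishes at $p$. If $d_j$ is in the relative interior of $\Gamma_j$, then $t_j\varphi(\alpha)\in[\fp,\fp]$, and the first term is negligible. If $d_j$ is an endpoint of an edge, put $y'=y+t_j\alpha$. Then $t_j\varphi(\alpha)=\varphi(y')-\varphi(y)$, so the first term is congruent to $\sum\varphi(y')w_\pi\gamma^\pi$. Each summand is $\fp(y')\fd_j$-semidefinite, by Lemma~\ref{lem:flag}c) applied to $\delta_l$.

Thus $|\ell|^2(K)\ge0$ for every test $\ell$ of $\fb$. Suppose that equality holds. Then $\ell$ kills $\fp$ and all $\sqrt{t_j\theta_j}\,\fq_\pi\fn^\pi_{\Gamma_j}$. It remains to show that $\ell$ kills $\fp(y')\fd_j$ in the endpoint case, where $p$ is regular. Let $\pi$ be adapted. We know that $|\ell|^2(\varphi(y')w_\pi\gamma^\pi)=0$. Since $\fp(y')\subset\fp+(\sqrt{t_j\theta_j})$, the test $\ell$ also kills $\fp(y')\fn_{\Gamma_j}$. Hence $|\ell|^2$ vanishes on
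$$\varphi(y')\,w_\pi\,(a^j(p)+\delta_l)\cdot(T_j^\pi-d_j).$$
The only minimizer of $a^j(p)+\delta_l$ on $D_j$ is $d_j$, so this kernel is $\fp(y')\fq_\pi\fn^\pi_{d_j}$-definite. Summing over the adapted $\pi$ shows that $\ell$ kills $\fp(y')\fd_j$. So $\ell=0$.
\end{proof}

\begin{lem}\label{lem:contains}
All forms $s_a$ lie in $\fb$.
\end{lem}

\begin{proof}
Fix $\pi$ and $J$. If $x$ is smooth, $n=4$ and $\varepsilon^J_b\ne d_b$, then $\fq_\pi\mu_J\subset\fb$ and we are done. In all other cases $(\pi,J)$ is tame exactly when $x$ is smooth and $\pi$ is not wild. With \eqref{eq:wild} this gives
\begin{equation}\label{eq:theta}
\sqrt{\theta^J}\,\fq_\pi\subset\fp+\sqrt{\theta_j}\,\fr_{\pi,j}\quad\text{for every level }j.
\end{equation}
Call $j$ \emph{absorbed} if $\sqrt{t_j\theta^J}\,\fq_\pi\mu_J\subset\fb$. Saturated levels are absorbed by \eqref{eq:theta}. We claim that a level $j$ which is not absorbed satisfies one of the following:
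\begin{enumerate}[(A)]
\item $J$ is not mixed at $j$, and $\varepsilon^J_j$ is a vertex of $\Gamma_j$;
\item $J$ is mixed at $j$ with frame $\Gamma_j$.
\end{enumerate}

Let $j$ not be thin. If $\varepsilon_j^J$ is not a vertex of $\Gamma_j$, then $\mu_J\in\fn^\pi_{\Gamma_j}$ for adapted $\pi$, and $\mu_J\in\fd_j$ otherwise. Then $j$ is absorbed by \eqref{eq:in} and \eqref{eq:theta}. So (A) holds.

Let $j$ be thin. Then $p$ is regular by Lemma~\ref{lem:normal}b). The neighbors of $j$ are neither thin nor absorbed, so they satisfy (A). Since $\tilde a$ has no three equal entries, it follows that $J$ is framed at $j$ and that its frame contains $\Gamma_j$. If $\Gamma_j$ is the frame, then (A) or (B) holds. If $\Gamma_j$ is a vertex, then it equals $\varepsilon^J_j$, since otherwise $j$ would be absorbed by \eqref{eq:in} and \eqref{eq:theta}. So (A) holds, and the claim is proved.

Bad levels are therefore absorbed, which takes care of the forms (ii). The forms (iii) lie in $\fb$ if $j$ is absorbed, because $t_j\le m_j$. Otherwise (B) holds. Then $\pi$ is not adapted and $\mu_J\in\fd_j$, so \eqref{eq:in} and \eqref{eq:theta} apply.

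For (i), let $y^*$ arise from $y^J$ by replacing $\hat\varepsilon_j^J$ with $d_j$ at all absorbed levels. Then
$$\varphi(y^J)\lesssim\varphi(y^*)+\sum_{j\text{ absorbed}}t_j\theta^JI,$$
where we use Lemma~\ref{lem:central}b) in the tame case. Moreover,
$$\varphi(y^*)\preceq\varphi(y)+\sum_j\varphi\big(y+t_j(\hat\varepsilon^J_j-d_j)\big),$$
where the sum is over the levels that are not absorbed and have $\hat\varepsilon_j^J\ne d_j$. For these levels (A) or (B) gives $\hat\varepsilon^J_j\in\Gamma_j$ and $\mu_J\in\fd_j$. So they contribute ideals contained in $\fp_j\fd_j$, and $\fp(y^J)\fq_\pi\mu_J\subset\fb$.
\end{proof}

Lemmas~\ref{lem:gram}, \ref{lem:definite} and \ref{lem:contains} verify the hypotheses of Proposition~\ref{prop:crit}. This completes the proof of Theorems~\ref{thm:lmi} and \ref{thm:main}.\qed

\section{Spectral spectrahedra and absolute separability}\label{sec:appl}

\begin{cor}\label{cor:main}
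Let $S$ be a symmetric spectrahedron of one of the following kinds:
\begin{enumerate}[a)]
\item a spectrahedral cone in $\R^n$ with $n\le4$;
\item an arbitrary spectrahedron in $\R^n$ with $n\le3$;
\item a spectrahedron in $\R^4$ on which $x_1+\dots+x_4$ is constant.
\end{enumerate}
Then the Hermitian matrices with spectrum in $S$ form a spectrahedron, and so do the real symmetric ones.
\end{cor}

\begin{proof}
Part a) is Theorem~\ref{thm:main} with $g=1$. For b) and c), homogenize an LMI for $S$ with a new variable $u$ and intersect all permuted copies of the resulting cone. Apply Theorem~\ref{thm:main} with $g=2$ and $g=1$, respectively, and set $u=1$. The real symmetric matrices form a linear section.
\end{proof}

In particular, \cite[Conj.~5.4]{BKM} holds for the conjugation action on $3\times3$ matrices and on traceless $4\times4$ matrices, both real symmetric and Hermitian.

\begin{ex}\label{ex:long}
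Let $S\subset\R^4$ be the spectrahedral cone defined by
$$x_{\sigma(1)}+2x_{\sigma(2)}+3x_{\sigma(3)}+4x_{\sigma(4)}\ge\|x\|_2\qquad\text{for all }\sigma\in\fS_4.$$
It is not polyhedral. Its tangent cone at the boundary point $z=(1,1,1,-1)$ has six facets, which $\fS_3$ permutes freely. Hence neither $S$ nor $\Lambda(S)$ is the cone of a strictly hyperbolic polynomial.

Nor does $S$ have a short description. Let $\varphi$ be an equivariant pencil for $S$ on a module $V$. After passing to a submodule we may assume $\varphi(1,1,1,1)=I$. The compression of $\varphi$ to $\ker\varphi(z)$ defines the tangent cone, so each facet yields a common eigenvector of this compression. Eigenvectors for different facets are orthogonal. Thus $V$ contains the regular representation of $\fS_3$, and in particular its sign representation. By the branching rule, $V$ is not short. Corollary~\ref{cor:main} shows that $\Lambda(S)$ is spectrahedral nevertheless.
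\end{ex}

A density matrix $\rho$ on $\C^2\otimes\C^2$ is \emph{absolutely separable} if $U\rho U^*$ is separable for every unitary $U$. Ahiable, Kothakonda and Winter \cite{AKW} observed that the \emph{spectra} of these states form a spectrahedron. We obtain the same for the states themselves.

\begin{cor}
The absolutely separable density matrices on $\C^2\otimes\C^2$ form a spectrahedron.
\end{cor}

\begin{proof}
For two qubits, separability is equivalent to positivity of the partial transpose \cite{HHH}. By the symmetric form of Hildebrand's criterion in \cite[\S4]{AKW}, a state with eigenvalues $x_1,\dots,x_4$ is therefore absolutely separable if and only if
$$\begin{pmatrix}2x_{\sigma(4)}&x_{\sigma(3)}-x_{\sigma(1)}\\x_{\sigma(3)}-x_{\sigma(1)}&2x_{\sigma(2)}\end{pmatrix}\succeq0\qquad\text{for all }\sigma\in\fS_4.$$
Apply Corollary~\ref{cor:main}c).
\end{proof}

\begin{rem}
The proof does not extend to cones in $\R^5$ or to arbitrary spectrahedra in $\R^4$. There the triple points form curves, so Lemma~\ref{lem:triple} fails and the products in Construction~\ref{cns:weights} are no longer finite. We do not decide these two cases.
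\end{rem}

\end{document}
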